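\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{example}[equation]{Example}
\newtheorem{rmk}[equation]{Remark}

\newcommand{\NN}{\mathbb N}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\kk}{\Bbbk}
\newcommand{\mc}{\mathscr M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\re}{re}

\title[Differential operators, chain conditions \& toric face rings]{Differential operators, chain conditions, and toric face rings}
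\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, in characteristic $0$, the ring of differential operators of every toric face ring is a finitely generated algebra, and we determine exactly when it is right Noetherian and when it is left Noetherian. Neither chain condition implies the other, and both can fail in dimension two. For affine semigroup rings, our criterion proves a conjecture of Saito and Takahashi.

The proofs rest on a description of the operators, valid over any field, by means of certain lattice cosets that we call obstacles. We derive it from a gluing theorem for reduced algebras that requires no retracts.
\end{abstract}
\maketitle
\tableofcontents
\parskip .4em

\section*{Introduction}

The ring $D(R)$ of differential operators on a smooth affine variety in characteristic zero is finitely generated and Noetherian, and much of the theory of $D$-modules depends on this. Singularities can destroy both properties, as on the cubic cone \cite{BGG}. Both hold for curves \cite{Muh,SS} and for normal affine toric varieties \cite{Jon,Mus94}, while there are surfaces for which $D(R)$ is right but not left Noetherian \cite{SS}. In this article we settle these questions for all \emph{toric face rings}.

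These rings, which go back to Stanley \cite{Sta}, are built by gluing affine semigroup rings along the faces of a fan. Two special cases have been studied in depth. For a Stanley--Reisner ring, $D(R)$ is computed in \cite{Tri,Tra}; Tripp \cite{Tri} showed that it is always right Noetherian and determined when it is left Noetherian. For an affine semigroup ring, $D(R)$ is computed in \cite{Mus87,ST01} (see also the recent formulas in \cite{MW}). Saito and Traves \cite{ST04} proved that it is finitely generated, and Saito and Takahashi \cite{STa} proved that it is right Noetherian. The latter authors also conjectured a criterion for the left Noetherian property. They proved its necessity and special cases of its sufficiency; to our knowledge, the general case has remained open.

The closest work on general toric face rings is that of Berkesch, Chan, Klein, Matusevich, Page, and Vassilev \cite{BCK}. They describe $D(R)$ by tuples of operators when the irreducible components of $R$ are algebra retracts, and they apply this to toric face rings in characteristic zero. We first remove the retract hypothesis, find the exact range of validity of the description by pairwise compatible tuples (Theorem~\ref{thm:glue}), and give a formula for toric face rings over any field (Theorem~\ref{thm:formula}).

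Our main results concern the structure of the ring so obtained. In characteristic zero it is always finitely generated (Theorem~\ref{thm:fg}), and each of the two chain conditions is equivalent to an explicit condition on the monoids (Theorem~\ref{thm:main}). The case of a single cone is the Saito--Takahashi conjecture (Corollary~\ref{cor:ST}). With two cones, behavior appears that is absent from both classical families: $D(R)$ may be Noetherian on neither side (Example~\ref{ex:neither}), or on the left only (Example~\ref{ex:leftonly}). We know of no earlier affine variety with the latter property.

Several ideas come from the semigroup case. The use of highly divisible degrees adapted to the arrangement of facet hyperplanes, and the comparison of $D(R)_mD(R)_u$ with $D(R)_{m+u}$, are taken from \cite{ST04,STa}. The passage between equivalent weights in Section~\ref{sec:fg} follows an idea of \cite{MVdB,ST01}.

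\subsection*{Outline}
Section~\ref{sec:obstacles} introduces the obstacles of a monoidal complex. In Section~\ref{sec:ops}, we glue differential operators on reduced algebras and compute them for toric face rings. Finite generation is proved in Section~\ref{sec:fg}, and the chain conditions are characterized in Section~\ref{sec:noeth}. Section~\ref{sec:apps} specializes the criteria to three families of rings.

Throughout, $\kk$ is a field. It has characteristic zero in Sections~\ref{sec:fg}, \ref{sec:noeth}, and~\ref{sec:apps}.

\section{Toric face rings and their obstacles}
\label{sec:obstacles}

In this section we set up the combinatorics used in the rest of the article.

Let $\Sigma$ be a finite rational fan of pointed cones in $\RR^d$. A \emph{monoidal complex} $\mc$ on $\Sigma$ assigns to each $\tau\in\Sigma$ a finitely generated monoid $M_\tau\subseteq\ZZ^d$ with $\RR_{\ge0}M_\tau=\tau$, so that $M_{\tau'}=\tau'\cap M_\tau$ for faces $\tau'$ of $\tau$. The \emph{toric face ring} $\kk[\mc]$ has basis $\{t^a\mid a\in\bigcup_\tau M_\tau\}$. The product $t^at^b$ is $t^{a+b}$ if some cone contains $a$ and $b$, and is $0$ otherwise.

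The letters $\sigma,\sigma'$ always denote maximal cones. The monomials outside $M_\tau$ span a prime ideal $P_\tau$ with quotient $\kk[M_\tau]$. The ring $\kk[\mc]$ is reduced, its minimal primes are the $P_\sigma$, and $P_\sigma+P_{\sigma'}=P_{\sigma\cap\sigma'}$.

Write $L_\tau=\ZZ M_\tau$. A \emph{wall} of $\sigma$ is a face $\rho$ of codimension one. We regard a wall as attached to $\sigma$, so that a cone shared by two maximal cones may count as two walls. The \emph{support function} $F_\rho$ is the linear form on $\RR\sigma$ that vanishes on $\rho$, is nonnegative on $\sigma$, and maps $L_\sigma$ onto $\ZZ$.

\subsection{Holes and seams}

\begin{defn}
A \emph{hole} of $\sigma$ is a coset $b+L_\tau\subseteq L_\sigma$, with $\tau$ a face of $\sigma$, that is disjoint from $M_\sigma$ and is maximal under inclusion among such cosets. A \emph{seam} of $\sigma$ is a lattice $L_{\sigma\cap\sigma'}$ with $\sigma'\ne\sigma$. An \emph{obstacle} is a hole or a seam.

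The \emph{direction} of an obstacle $h=b+L_\tau$ is $\tau$; it is a proper face of $\sigma$. For a wall $\rho\supseteq\tau$, we write $F_\rho(h)$ for the constant value of $F_\rho$ on $h$. For each wall $\rho$ of $\sigma$, set
\[
A_\rho=F_\rho(M_\sigma),\qquad
B_\rho=\{F_\rho(h)\mid h\text{ is an obstacle of $\sigma$ with direction }\rho\}.
\]
A hole $h$ is \emph{inner} if $F_\rho(h)\in A_\rho$ for all walls $\rho$ containing its direction.
\end{defn}

The holes cover $L_\sigma\setminus M_\sigma$, since points are cosets of $L_{\{0\}}$. The set $A_\rho$ is cofinite in $\NN$. Any coset of $L_\rho$ in $L_\sigma$ that misses $M_\sigma$ is a hole, so $\ZZ\setminus A_\rho\subseteq B_\rho$.

The \emph{scored closure} of $M_\sigma$ is $\widetilde M_\sigma=\{b\in L_\sigma\mid F_\rho(b)\in A_\rho\text{ for all }\rho\}$. The next lemma is a version of the standard expression of a semigroup from \cite{ST04,STa}.

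\begin{lem}\label{lem:holes}
A hole $h$ that is not inner has a wall $\rho$ as its direction, and $F_\rho(h)\notin A_\rho$. The inner holes are finite in number and cover $\widetilde M_\sigma\setminus M_\sigma$. Each of them occurs in every finite cover of $\widetilde M_\sigma\setminus M_\sigma$ by cosets $b_i+L_{\tau_i}$ disjoint from $M_\sigma$.
\end{lem}

\begin{proof}
Let $h=b+L_\tau$ be a hole. If $\rho\supseteq\tau$ and $F_\rho(b)\notin A_\rho$, then $b+L_\rho$ misses $M_\sigma$, and so it equals $h$. This proves the first statement. A hole that meets $\widetilde M_\sigma$ is inner, so the inner holes cover $\widetilde M_\sigma\setminus M_\sigma$.

Suppose that $h$ is inner, and take $v\in M_\tau$ in the relative interior of $\tau$. Then $b+nv\in\widetilde M_\sigma\setminus M_\sigma$ for $n\gg0$. Given a finite cover as in the statement, some $b_i+L_{\tau_i}$ contains $b+nv$ for two values of $n$. Hence $v\in\RR\tau_i\cap\sigma=\tau_i$, so $\tau\subseteq\tau_i$ and $h\subseteq b_i+L_{\tau_i}$. Equality follows from maximality.

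It remains to produce one finite cover. A graded prime filtration of the finitely generated $\kk[M_\sigma]$-module $\kk[\sigma\cap L_\sigma]/\kk[M_\sigma]$ writes $(\sigma\cap L_\sigma)\setminus M_\sigma$ as a finite union of sets $b_i+M_{\tau_i}$. Since $b_i+M_{\tau_i}$ misses $M_\sigma$, so does $b_i+L_{\tau_i}$.
\end{proof}

\begin{notation}
By Lemma~\ref{lem:holes}, we may fix an integer $c\ge1$ such that $F_\rho(h)<c$ for every obstacle $h$ of every maximal cone and every wall $\rho$ of that cone containing the direction of $h$. With intervals taken in $\ZZ$,
\begin{equation}\label{eq:AB}
[c,\infty)\subseteq A_\rho\subseteq[0,\infty),\qquad
(-\infty,0)\subseteq B_\rho\subseteq(-\infty,c).
\end{equation}
Fix $N\ge1$ such that $\Lambda=N\ZZ^d$ satisfies $\Lambda\cap\RR\tau\subseteq cL_\tau$ for all $\tau\in\Sigma$. In particular, $F_\rho(\Lambda\cap\RR\sigma)\subseteq c\ZZ$. Let $v_\tau$ be $N$ times the sum of a finite generating set of $M_\tau$. Then $v_\tau\in\Lambda$ lies in the relative interior of $\tau$, and each $y\in L_\tau$ satisfies $y+nv_\tau\in M_\tau$ for $n\gg0$.
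\end{notation}

\subsection{Active obstacles}

\begin{defn}
An obstacle $h$ of $\sigma$ is \emph{active in degree} $m\in L_\sigma$ if $a+m\in h$ for some $a\in M_\sigma\setminus h$.
\end{defn}

\begin{lem}\label{lem:active}
Let $m\in L_\sigma$.
\begin{enumerate}
\item If $h$ has direction $\tau$ and is active in degree $m$, then $F_\rho(h)\in F_\rho(m)+A_\rho$, and hence $F_\rho(m)\le F_\rho(h)<c$, for all walls $\rho\supseteq\tau$. Only finitely many obstacles are active in degree $m$.
\item If moreover $m\in\Lambda$, then $F_\rho(m)\le0$ for all $\rho\supseteq\tau$, and $F_\rho(m)<0$ for at least one such $\rho$.
\item If $\rho$ is a wall with $F_\rho(m)\le-c$ and $j\in B_\rho\cap(F_\rho(m)+A_\rho)$, then some obstacle $h$ with direction $\rho$ and $F_\rho(h)=j$ is active in degree $m$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), apply $F_\rho$ to $a+m\in h$. Finiteness follows from Lemma~\ref{lem:holes}, because a level set of $F_\rho$ in $L_\sigma$ is a finite union of cosets of $L_\rho$.

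In (2), $F_\rho(m)$ is a multiple of $c$ smaller than $c$. If it were zero for all $\rho\supseteq\tau$, then $m\in\Lambda\cap\RR\tau\subseteq L_\tau$, and $h$ could not be active.

For (3) with $j<0$, choose $a\in M_\sigma$ with $F_\rho(a+m)=j$ and take $h=a+m+L_\rho$. If $j\ge0$, take any obstacle $h=b+L_\rho$ with $F_\rho(b)=j$. As $F_\rho(b-m)\ge c$, the coset $b-m+L_\rho$ is not a hole, so it contains some $a\in M_\sigma$. Then $a+m\in h$, and $a\notin h$ because $F_\rho(a)\ge c$.
\end{proof}

\section{Rings of differential operators on reduced algebras}
\label{sec:ops}

In this section the characteristic is arbitrary. For a commutative $\kk$-algebra $R$, let $D^n(R)$ be the set of $\kk$-linear endomorphisms whose iterated commutators with any $n+1$ elements of $R$ vanish, and let $D(R)=\bigcup_nD^n(R)$.

\subsection{Gluing without retracts}
Let $R$ be reduced, with finitely many minimal primes $P_1,\dots,P_r$. Then
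\[
R\ \subseteq\ R^\flat:=\Big\{(f_i)\in\prod_iR/P_i\ \Big|\ f_i\equiv f_j \bmod P_i+P_j\text{ for all }i,j\Big\}.
\]
Call $(\delta_i)\in\prod_iD(R/P_i)$ \emph{compatible} if, for all $i$ and $j$, the operator $\delta_i$ preserves $(P_i+P_j)/P_i$, and $\delta_i$ and $\delta_j$ induce the same operator on $R/(P_i+P_j)$.

\begin{thm}\label{thm:glue}
Reduction modulo the minimal primes is an injective ring homomorphism $D(R)\to\prod_iD(R/P_i)$. The image of $D^n(R)$ consists of the tuples in $\prod_iD^n(R/P_i)$ that map $R$ into itself. The image of $D(R)$ equals the set of compatible tuples if and only if $R=R^\flat$.
\end{thm}

\begin{proof}
Every $\delta\in D(R)$ preserves $P_i$, by the following known argument (cf.\ \cite{Tra} and \cite[Lemma~2.4]{BCK}). Choose $g\notin P_i$ with $gP_i=0$. For $f\in P_i$, induction on the order gives $g\delta(f)=-[\delta,g](f)\in P_i$, so $\delta(f)\in P_i$. Thus the homomorphism is defined, does not raise orders, and produces compatible tuples that preserve $R$. It is injective because $\bigcap_iP_i=0$. Conversely, if a tuple of order at most $n$ preserves $R$, then its restriction lies in $D^n(R)$, since commutators are computed componentwise.

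A compatible tuple preserves $R^\flat$, so it lies in the image if $R=R^\flat$. On the other hand, multiplication by $f\in R^\flat$ is compatible. If it lies in the image, then evaluating at $1$ gives $f\in R$.
\end{proof}

\begin{example}
The existence of retracts does not force $R=R^\flat$. Let $R=\kk[x,y]/\langle xy(x-y)\rangle$, in characteristic other than $2$. Its components are the retracts $\kk[x]$, $\kk[y]$, and $\kk[x+y]$, any two of which intersect in $\kk$. The tuple $(x,0,0)$ lies in $R^\flat$. It does not lie in $R$, since a polynomial vanishing on two of the lines has no linear term. Multiplication by this tuple satisfies both conditions of \cite[Theorem~2.8]{BCK} without coming from $D(R)$, so that statement needs a further hypothesis. Its use for toric face rings is not affected.
\end{example}

\subsection{Differential operators of toric face rings}
For a lattice $L$, let $\Pol(L)$ be the ring of functions $f\colon L\to\kk$ that are killed by all sufficiently long products of the differences $\Delta_vf=f(\theta+v)-f(\theta)$, $v\in L$. In coordinates it is spanned by the products $\prod_i\binom{\theta_i}{n_i}$, and in characteristic zero it is a polynomial ring. Let $f$ act on $\kk[L]$ by $t^a\mapsto f(a)t^a$. Then
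\[
(ft^m)(t^a)=f(a+m)\,t^{a+m},\qquad t^mf=f(\theta-m)\,t^m.
\]
We use two standard facts. First, $D(\kk[L])=\bigoplus_{m\in L}\Pol(L)t^m$, because the divided powers of the partial derivatives form a basis over $\kk[L]$ \cite[16.11.2]{EGA}. Second, differential operators extend uniquely to localizations, so $D(\kk[M_\sigma])$ consists of the elements of $D(\kk[L_\sigma])$ that preserve $\kk[M_\sigma]$.

The following result completes \cite[Proposition~3.3]{BCK} and extends it to every field.

\begin{thm}\label{thm:formula}
Let $R=\kk[\mc]$. Then $D(R)=\bigoplus_{m\in\ZZ^d}D(R)_m$, where $D(R)_m$ consists of the tuples, indexed by the maximal cones, with entry $0$ if $m\notin L_\sigma$ and entry $f_\sigma t^m\in\Pol(L_\sigma)t^m$ if $m\in L_\sigma$, such that
\begin{enumerate}[\rm(i)]
\item $f_\sigma$ vanishes on every obstacle of $\sigma$ that is active in degree $m$;
\item $f_\sigma=f_{\sigma'}$ on $L_{\sigma\cap\sigma'}$ whenever $m\in L_{\sigma\cap\sigma'}$.
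\end{enumerate}
\end{thm}

\begin{proof}
An element of $R^\flat$ gives $t^a$ the same coefficient in every maximal cone containing $a$. Hence $R=R^\flat$, and $D(R)$ is the ring of compatible tuples. An operator preserves a span of monomials exactly when its homogeneous components do, and the induced operators can be compared degree by degree. So we may fix $m$.

We note that if $f\in\Pol(L_\sigma)$ vanishes on $b+M_\tau$, then it vanishes on $b+L_\tau$. Indeed, by induction on the number of differences needed to kill $f$, each $\Delta_vf$ with $v\in M_\tau$ vanishes on $b+L_\tau$, so $f$ is constant there.

For an obstacle $h$ with direction $\tau$, put $X_h=h\cap(m+(M_\sigma\setminus h))$. The operator $f_\sigma t^m$ preserves $\kk[M_\sigma]$ if and only if $f_\sigma$ vanishes on $X_h$ for all holes $h$. In that case, it preserves $P_{\sigma\cap\sigma'}/P_\sigma$ if and only if $f_\sigma$ vanishes on $X_h$ for the seam $h=L_{\sigma\cap\sigma'}$. Now $X_h$ is nonempty exactly when $h$ is active, and $X_h+M_\tau\subseteq X_h$. By the previous paragraph, these requirements amount to~(i).

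Finally, let $\tau=\sigma\cap\sigma'$. If $m\notin L_\tau$, both entries induce zero on $\kk[M_\tau]$. If $m\in L_\tau$, they induce the same operator if and only if $f_\sigma=f_{\sigma'}$ on $m+M_\tau$, which is equivalent to~(ii).
\end{proof}

\begin{rmk}
In characteristic $p>0$, the indicator function of $p^e\ZZ^d$ lies in $\Pol(\ZZ^d)$, since $\Delta_v^{p^e}=\Delta_{p^ev}$. Unless $R=\kk$, these functions give an infinite descending chain of idempotents in $D(R)$, so $D(R)$ is Noetherian on neither side.
\end{rmk}

\section{Finite generation of rings of differential operators}
\label{sec:fg}

From now on, $\kk$ has characteristic zero and $R=\kk[\mc]$. Put $H=\kk[\theta_1,\dots,\theta_d]$ and $H_\sigma=\Pol(L_\sigma)$. Restriction maps $H$ into $D(R)_0$ and onto each $H_\sigma$. By Theorem~\ref{thm:formula}, each $D(R)_m$ is a finitely generated $H$-module.

Fix a finite spanning set $\Phi$ of rational linear forms on $\RR^d$ that contains equations for each $\RR\sigma$ and an extension of each $F_\rho$, again written $F_\rho$. Set $\|y\|=\sum_{\phi\in\Phi}|\phi(y)|$. The hyperplanes $\phi=0$ divide $\RR^d$ into closed pointed chambers, on each of which this norm is linear. On every extremal ray of a chamber, choose a nonzero $w\in\Lambda$ such that $|\phi(w)|\ge c$ whenever $\phi(w)\ne0$. Let $W$ be the set of chosen vectors, and put $r=2\sum_{w\in W}\|w\|$.

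\begin{thm}\label{thm:fg}
The ring $D(R)$ is generated by the $D(R)_m$ with $\|m\|\le2r$. In particular, it is a finitely generated $\kk$-algebra.
\end{thm}

We first show that a weight far from the origin can be moved inward by an operator that is invertible near that weight. Fix a $\QQ$-linear map $\re\colon\overline\kk\to\QQ$ with $\re(1)=1$, and apply it to vectors coordinatewise.

\begin{lem}\label{lem:step}
Let $\alpha\in\overline\kk^{\,d}$ with $\|\re\alpha\|>r$. There are $w\in W$, $\xi\in D(R)_{-w}$, $\zeta\in D(R)_w$, and $f\in H$ such that
\[
\|\re\alpha-w\|=\|\re\alpha\|-\|w\|,\qquad \zeta\xi=f,\qquad f(\alpha)\ne0.
\]
\end{lem}

\begin{proof}
Write $\re\alpha$ as a nonnegative combination of the elements of $W$ in a chamber containing it. Some $w$ has coefficient at least $2$. This gives the equality of norms and the following property:
\begin{equation}\label{eq:sameside}
\text{if }\phi(w)\ne0,\text{ then }\re\phi(\alpha)\text{ and }\re\phi(\alpha-w)\text{ are both}\ge c\text{ or both}\le-c.
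\end{equation}

Let $(u,\gamma)$ be either $(w,\alpha)$ or $(-w,\alpha-w)$. For each $\sigma$ with $w\in L_\sigma$ and each obstacle $h$ of $\sigma$ active in degree $u$, use Lemma~\ref{lem:active}(2) to choose a wall $\rho$ containing the direction of $h$ with $F_\rho(u)<0$. Then $F_\rho(\gamma)\ne F_\rho(h)$. Otherwise, Lemma~\ref{lem:active}(1) would give $F_\rho(\gamma)<c$ and $F_\rho(\gamma-u)\ge0$, contrary to \eqref{eq:sameside}. Let $s_u\in H$ be the product of all these $F_\rho-F_\rho(h)$, so that $s_u(\gamma)\neq0$.

If $w\notin L_\sigma$, then $w\notin\RR\sigma$, so some $\phi\in\Phi$ vanishes on $\sigma$ but not at $w$. Let $e$ be the product of one such $\phi$ for each such $\sigma$. By \eqref{eq:sameside}, $e(\alpha)\ne0$.

Let $\xi$ and $\zeta$ have the entries $s_{-w}t^{-w}$ and $es_wt^w$ on the cones with $w\in L_\sigma$, and zero elsewhere. They lie in $D(R)$ by Theorem~\ref{thm:formula}. On every cone, $\zeta\xi$ is the restriction of $f=e\,s_w\,s_{-w}(\theta-w)$, and $f(\alpha)\ne0$.
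\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fg}]
Let $D'$ be the subalgebra generated by the stated components. We claim that for each $\alpha\in\overline\kk^{\,d}$ there are $w\in\ZZ^d$, $\xi\in D'_{-w}$, $\zeta\in D'_w$, and $f\in H$ with
\[
\|\re\alpha-w\|\le r,\qquad\zeta\xi=f,\qquad f(\alpha)\ne0.
\]
If $\|\re\alpha\|\le r$, take $\xi=\zeta=1$. Otherwise apply Lemma~\ref{lem:step} repeatedly. The process ends because $W$ is finite, and successive steps combine because $\zeta_1\zeta_2\xi_2\xi_1=f_2(\theta-w_1)f_1$.

Now let $\delta\in D(R)_m$. Given $\alpha$, choose such data $w,\xi,\zeta,f$ for $\alpha$ and $w',\xi',\zeta',f'$ for $\alpha+m$. The degree of $\xi'\delta\zeta$ is $(\re\alpha+m-w')-(\re\alpha-w)$, which has norm at most $2r$. Therefore $D'$ contains
\[
\zeta'(\xi'\delta\zeta)\xi=f'\delta f=\delta\cdot f'(\theta+m)f.
\]
So $\alpha$ is not a zero of the ideal $\{g\in H\mid\delta g\in D'\}$. As $\alpha$ was arbitrary, the Nullstellensatz gives $\delta\in D'$.
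\end{proof}

\section{Characterizing Noetherian rings of differential operators}
\label{sec:noeth}

In this section we decide when $D(R)$ satisfies each chain condition. Let $\tau$ be a face of $\sigma$. For a wall $\rho\not\supseteq\tau$ of $\sigma$, the equation $F_\rho=j$ defines an affine hyperplane $[F_\rho=j]_\tau$ of $\RR\tau$. Consider the formal sums
\[
\cA(\sigma,\tau)=\sum_{\rho\not\supseteq\tau}\ \sum_{j\in A_\rho}[F_\rho=j]_\tau,
\qquad
\cB(\sigma,\tau)=\sum_{\rho\not\supseteq\tau}\ \sum_{j\in B_\rho}[F_\rho=j]_\tau,
\]
in which each hyperplane has finite multiplicity. For an obstacle $h$ of $\sigma$ with direction $\tau$, let $\eta(h)$ be the intersection of the walls $\rho\supseteq\tau$ with $F_\rho(h)\in B_\rho$; the empty intersection is $\sigma$. We call $h$ \emph{walled} if $\eta(h)=\tau$. This is automatic when $\tau$ is a wall, so only the finitely many inner holes and seams can fail to be walled.

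\begin{thm}\label{thm:main}
Let $R=\kk[\mc]$ be a toric face ring over a field of characteristic zero. Consider the following conditions:
\begin{enumerate}
\item[\rm(A)] $\cA(\sigma,\sigma\cap\sigma')=\cA(\sigma',\sigma\cap\sigma')$ for all maximal cones $\sigma,\sigma'$;
\item[\rm(B)] $\cB(\sigma,\sigma\cap\sigma')=\cB(\sigma',\sigma\cap\sigma')$ for all maximal cones $\sigma,\sigma'$;
\item[\rm(C)] every obstacle of every maximal cone is walled.
\end{enumerate}
Then $D(R)$ is right Noetherian if and only if {\rm(A)} holds, and it is left Noetherian if and only if {\rm(B)} and {\rm(C)} hold.
\end{thm}

We illustrate the conditions before turning to the proof. In both examples, two cones $\sigma,\sigma'\subseteq\RR^2$ meet in $\tau=\RR_{\ge0}(1,0)$, and $\rho,\rho'$ are their other walls.

\begin{example}\label{ex:neither}
Let $M_\sigma$ be generated by $(1,0),(1,1),(1,2)$, and $M_{\sigma'}$ by $(1,0),(0,-1)$. Then
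\[
R\cong\kk[x,y,z,w]/\langle xz-y^2,\,yw,\,zw\rangle
\]
describes a quadric cone and a plane meeting in a line. Here $F_\rho=2\theta_1-\theta_2$ and $F_{\rho'}=\theta_1$. The point $\theta_1=\frac12$ occurs in $\cA(\sigma,\tau)$ but not in $\cA(\sigma',\tau)$. Likewise, $\theta_1=-\frac12$ occurs in $\cB(\sigma,\tau)$ but not in $\cB(\sigma',\tau)$. Thus $D(R)$ is Noetherian on neither side, although both monoids are normal.
\end{example}

\begin{example}\label{ex:leftonly}
With $a$ and $b$ ranging over $\NN$, let
\begin{align*}
M_\sigma&=\{(a,b)\mid a\ge2,\text{ or }a\equiv b\bmod 2\},\\
M_{\sigma'}&=\{(a,-b)\mid a\ge2,\text{ or $a=0$ and $b$ is even}\}.
\end{align*}
Both monoids meet $\tau$ in $\{0,2,3,\dots\}\times\{0\}$, and $L_\rho=L_{\rho'}=\ZZ(0,2)$. Every obstacle has a wall as its direction, so (C) holds. We have $F_\rho=F_{\rho'}=\theta_1$ and $B_\rho=B_{\rho'}=(-\infty,1]$, so (B) holds. But $A_\rho=\NN$ and $A_{\rho'}=\NN\setminus\{1\}$, so (A) fails. Hence $D(R)$ is left Noetherian and not right Noetherian.
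\end{example}

\subsection{Preliminary results}
Let $E_\sigma$ be the image of $D(R)$ in $D(\kk[L_\sigma])$. It is $L_\sigma$-graded, with $H_\sigma$ in degree zero. Since $D(R)$ embeds in the finite product of its quotients $E_\sigma$, it is Noetherian on a given side if and only if all the $E_\sigma$ are. We also use the theorem that a $\ZZ^n$-graded ring is right (or left) Noetherian once its graded right (or left) ideals are finitely generated \cite{CQ}.

The ascending chain condition will come from the following observation.

\begin{lem}\label{lem:key}
Let $f_1,f_2,\dots$ and $q_1,q_2,\dots$ lie in a commutative Noetherian ring $S$. Suppose that each prime ideal contains $q_i$ for only finitely many $i$. Then $f_n\in\langle q_if_i\mid i<n\rangle$ for $n\gg0$.
\end{lem}

\begin{proof}
The ideal $I=\langle q_if_i\mid i\ge1\rangle$ equals $\langle q_if_i\mid i<n\rangle$ for $n\gg0$. For large $n$, the element $q_n$ lies in none of the finitely many associated primes of $S/I$. Then $q_nf_n\in I$ forces $f_n\in I$.
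\end{proof}

We write $f|_\tau$ for restriction to $L_\tau$. For $m\in L_\sigma$, set
\[
g_{\sigma,m}=\prod_{F_\rho(m)\le-c}\ \ \prod_{j\in B_\rho\cap(F_\rho(m)+A_\rho)}(F_\rho-j).
\]

\begin{lem}\label{lem:g}
Let $m\in L_\sigma$ and $f\in H_\sigma$.
\begin{enumerate}
\item If $ft^m\in E_\sigma$, then $g_{\sigma,m}$ divides $f$.
\item If $ft^m\in E_\sigma$, $\tau=\sigma\cap\sigma'$, and $m\in L_\tau$, then $g_{\sigma',m}|_\tau$ divides $f|_\tau$.
\item If $F_\rho(m)\ne0$ for all walls of $\sigma$, and $f$ vanishes on the obstacles active in degree $m$, then $ft^m\in E_\sigma$.
\end{enumerate}
\end{lem}

\begin{proof}
The factors of $g_{\sigma,m}$ are pairwise nonproportional, and each divides $f$ by Lemma~\ref{lem:active}(3) and Theorem~\ref{thm:formula}(i). This gives (1). For (2), lift $ft^m$ to $D(R)_m$, apply (1) to the entry at $\sigma'$, and use Theorem~\ref{thm:formula}(ii). In (3), $m$ lies in no seam of $\sigma$, so we may take all other entries to be zero.
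\end{proof}

Next we construct the operators by which we will multiply. Let $u,w\in\Lambda$ be such that $\phi(u)$ and $\phi(w)$ have the same sign in $\{-,0,+\}$ for each $\phi\in\Phi$. For $\sigma$ with $u\in L_\sigma$, set
\[
p_{\sigma,u,w}=\prod_{F_\rho(u)<0}\ \prod_{\substack{j\in F_\rho(u)+A_\rho\\ j<-F_\rho(w)}}\frac{F_\rho-j}{F_\rho(u)},
\qquad
p^*_{\sigma,u}=\prod_{F_\rho(u)<0}\ \prod_{\substack{j\in B_\rho\\ j\ge F_\rho(u)}}\frac{F_\rho-j}{F_\rho(u)}.
\]

\begin{lem}\label{lem:p}
If {\rm(A)} holds, then $p_{\sigma,u,w}t^u\in E_\sigma$. If {\rm(C)} holds, then $p^*_{\sigma,u}$ vanishes on the obstacles active in degree $u$. If {\rm(B)} and {\rm(C)} hold, then $p^*_{\sigma,u}t^u\in E_\sigma$.
\end{lem}

\begin{proof}
We let $\sigma$ vary and check the two conditions of Theorem~\ref{thm:formula}. Let $h$ be active in degree $u$, with direction $\tau$. By Lemma~\ref{lem:active}, some wall $\rho\supseteq\tau$ has $F_\rho(u)<0$ and $F_\rho(h)\in F_\rho(u)+A_\rho$. Also $F_\rho(h)<c\le-F_\rho(w)$. So $p_{\sigma,u,w}$ vanishes on $h$.

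Lemma~\ref{lem:active}(2) also shows that $nv_\tau-u\in\sigma\setminus\tau$ for $n\gg0$. If $h$ is walled, this point lies outside some wall $\rho\supseteq\tau$ with $F_\rho(h)\in B_\rho$. For that wall, $F_\rho(u)<0$ and $F_\rho(h)\ge F_\rho(u)$. So $p^*_{\sigma,u}$ vanishes on $h$.

Now let $\tau=\sigma\cap\sigma'$ and $u\in L_\tau$. Then $w\in\RR\tau$, and no wall with $F_\rho(u)<0$ contains $\tau$. For each hyperplane $Y$ of $\RR\tau$ under consideration, choose a rational equation $\lambda_Y=\kappa_Y$, with $\lambda_Y$ linear and nonnegative on $\tau$. If $Y=[F_\rho=j]_\tau$, then $(F_\rho|_\tau,j)$ is a positive multiple of $(\lambda_Y,\kappa_Y)$. Therefore, counting multiplicities,
\[
p_{\sigma,u,w}|_\tau=\prod_{\substack{Y\in\cA(\sigma,\tau),\ \lambda_Y(u)<0\\ \kappa_Y<-\lambda_Y(u+w)}}\frac{\lambda_Y-\lambda_Y(u)-\kappa_Y}{\lambda_Y(u)},
\qquad
p^*_{\sigma,u}|_\tau=\prod_{\substack{Y\in\cB(\sigma,\tau),\ \lambda_Y(u)<0\\ \kappa_Y\ge\lambda_Y(u)}}\frac{\lambda_Y-\kappa_Y}{\lambda_Y(u)}.
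\]
Replacing $\sigma$ by $\sigma'$ leaves the first product unchanged under (A), and the second under (B).
\end{proof}

\subsection{Sufficiency of the conditions}

\begin{proof}[Proof of sufficiency in Theorem~\ref{thm:main}]
Suppose that $E=E_\sigma$ is not Noetherian on the side in question. Then there are homogeneous $\delta_1,\delta_2,\dots\in E$, of degrees $m_1,m_2,\dots$, none of which lies in the one-sided ideal generated by its predecessors. This property passes to subsequences. So we may assume that the $m_n$ are congruent modulo $\Lambda$, and that $\phi(m_n)$ is constant or strictly monotone for each $\phi\in\Phi$.

Call a wall $\rho$ of $\sigma$ \emph{descending}, \emph{constant}, or \emph{ascending} according to the behavior of $\mu_n=F_\rho(m_n)$; we suppress $\rho$ from this notation. After discarding initial terms, we have $\mu_n\le-c$ for descending walls and $\mu_n>0$ for ascending walls.

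Write $g_n=g_{\sigma,m_n}$ and $w=m_2-m_1$. For $i<n$, the vector $u=m_n-m_i\in\Lambda$ has the same signs as $w$, and $F_\rho(u)<0$ exactly for the descending walls. An ascending wall contributes no factor to any $g_n$. A constant wall contributes the same factors to $g_i$, $g_i(\theta-u)$, and $g_n$. It therefore suffices below to compare the factors coming from a descending wall $\rho$. We call $j$ a \emph{root} of a polynomial if $F_\rho-j$ divides it.

\emph{Right ideals.} Assume (A). By Lemma~\ref{lem:g}(1), we can write $\delta_n=f_ng_nt^{m_n}$ with $f_n\in H_\sigma$. Let $p=p_{\sigma,u,w}$. By Lemma~\ref{lem:p},
\[
f_i\,g_i\,p(\theta-m_i)\,t^{m_n}=\delta_i\cdot pt^u\in\delta_iE.
\]
With $e=-F_\rho(w)\ge c$, the roots of $g_i$, $p(\theta-m_i)$, and $g_n$ are simple and form the sets
\[
B_\rho\cap(\mu_i+A_\rho),\qquad(-\infty,\mu_i+e)\cap(\mu_n+A_\rho),\qquad B_\rho\cap(\mu_n+A_\rho).
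\]
We compare these using \eqref{eq:AB}. An integer $j<\mu_i$ is not in the first set; if it is in the second, then it is in the third, since $j<0$. An integer $j\ge\mu_i+e$ is not in the second set; if it is in the first, then it is in the third, since $j-\mu_n\ge c$. Hence $g_i\,p(\theta-m_i)$ divides $q_ig_n$, where
\[
q_i=\prod_{\rho\text{ descending}}\ \ \prod_{0\le j<-F_\rho(w)}\big(F_\rho-F_\rho(m_i)-j\big)^2
\]
does not depend on $n$. Since $H_\sigma\delta_i=\delta_iH_\sigma$, we obtain $H_\sigma q_if_ig_nt^{m_n}\subseteq\delta_iE$ for all $i<n$.

In characteristic zero, a prime of $H_\sigma$ contains $F_\rho-j$ for at most one integer $j$. As $F_\rho(m_i)\to-\infty$ for descending walls, each prime contains only finitely many $q_i$. Lemma~\ref{lem:key} now gives $\delta_n\in\sum_{i<n}\delta_iE$ for large $n$, a contradiction.

\emph{Left ideals.} Assume (B) and (C). This time write $\delta_n=g_nt^{m_n}f_n$, and let $p^*=p^*_{\sigma,u}$. By Lemma~\ref{lem:p},
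\[
p^*\,g_i(\theta-u)\,t^{m_n}f_i=p^*t^u\cdot\delta_i\in E\delta_i.
\]
With $\nu=\mu_n-\mu_i<0$, the roots of $p^*$, $g_i(\theta-u)$, and $g_n$ are simple and form the sets
\[
B_\rho\cap[\nu,\infty),\qquad(\nu+B_\rho)\cap(\mu_n+A_\rho),\qquad B_\rho\cap(\mu_n+A_\rho).
\]
An integer $j<\nu$ is not in the first set; if it is in the second, then it is in the third, since $j<0$. An integer $j\ge\nu+c$ is not in the second set; if it is in the first, then it is in the third, since $j-\mu_n\ge c$. Hence $p^*g_i(\theta-u)$ divides $g_n\,q^*_i(\theta-m_n)$, where
\[
q^*_i=\prod_{\rho\text{ descending}}\ \ \prod_{0\le j<c}\big(F_\rho+F_\rho(m_i)-j\big)^2.
\]
It follows that $g_nt^{m_n}q^*_if_iH_\sigma\subseteq E\delta_i$ for all $i<n$. Again each prime contains only finitely many $q_i^*$. Lemma~\ref{lem:key} gives $\delta_n\in\sum_{i<n}E\delta_i$ for large $n$, a contradiction.
\end{proof}

\subsection{Necessity of the conditions}

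\begin{proof}[Proof of necessity in Theorem~\ref{thm:main}]
The three arguments share a construction. Given a nonzero face $\eta$ of $\sigma$, put
\[
u=-v_\eta,\qquad m_n=v_\sigma+nu\in\Lambda.
\]
We have $F_\rho(m_n)\ge c$ for $\rho\supseteq\eta$. Choose $n_0$ so that $F_\rho(m_n)<0$ for all other walls when $n\ge n_0$. Then Lemma~\ref{lem:g}(3) applies in degree $m_n$ for $n\ge n_0$. Moreover, by Lemma~\ref{lem:active}(1),
\begin{equation}\label{eq:avoid}
\text{no wall contains both $\eta$ and the direction of an obstacle active in degree $m_n$.}
\end{equation}
We will choose $\delta_n\in E_\sigma$ of degree $m_n$ for $n\ge n_0$. If $E_\sigma$ is right or left Noetherian, there is $n_1$ such that, for all $n>n_1$,
\begin{equation}\label{eq:relation}
\delta_n=\sum_{i=n_0}^{n_1}\delta_i\cdot z_{i,n}t^{(n-i)u}
\qquad\text{or}\qquad
\delta_n=\sum_{i=n_0}^{n_1}z_{i,n}t^{(n-i)u}\cdot\delta_i,
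\end{equation}
respectively, with $z_{i,n}\in H_\sigma$ and $z_{i,n}t^{(n-i)u}\in E_\sigma$.

\emph{Right Noetherian implies {\rm(A)}.} Let $\tau=\sigma\cap\sigma'$. We may assume $\tau\ne\{0\}$, since otherwise both sums are empty. Take $\eta=\tau$ and
\[
\delta_n=t^{m_n}s_n,\qquad s_n=\prod_{\rho\not\supseteq\tau}\ \prod_{\substack{j\in A_\rho\\ j<c-F_\rho(m_n)}}(F_\rho-j).
\]
By \eqref{eq:avoid} and Lemma~\ref{lem:active}(1), $s_n(\theta-m_n)$ vanishes on the obstacles active in degree $m_n$. So $\delta_n\in E_\sigma$. By \eqref{eq:relation}, $s_n$ lies in the ideal generated by the $z_{i,n}(\theta+(n-i)u)$. By Lemma~\ref{lem:g}(2) and \eqref{eq:AB}, the restriction of the $i$-th generator to $L_\tau$ is divisible by
\[
\prod_{\rho'\not\supseteq\tau}\ \prod_{\substack{j\in A_{\rho'}\\ j<-(n-i)F_{\rho'}(u)}}(F_{\rho'}-j)|_\tau,
\]
where $\rho'$ runs over walls of $\sigma'$.

Fix a hyperplane $Y$ of $\RR\tau$. For $n\gg0$, it follows that the order of vanishing of $s_n|_\tau$ along $Y$ is at least the multiplicity of $Y$ in $\cA(\sigma',\tau)$. By the definition of $s_n$, this order is at most the multiplicity of $Y$ in $\cA(\sigma,\tau)$. Exchanging $\sigma$ and $\sigma'$ gives (A).

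\emph{Left Noetherian implies {\rm(C)}.} Suppose that $\sigma$ has an obstacle that is not walled. Choose one, $h=b+L_\tau$, with $\dim\tau$ maximal, and take $\eta=\eta(h)\supsetneq\tau$. Since $\tau$ is not a wall, it has codimension at least two in $\sigma$. Hence some nonzero $\ell\in H_\sigma$ of degree one vanishes on $h$ and satisfies $\ell(\theta+u)=\ell$.

The coset $b+L_\eta$ meets $M_\sigma$: a seam contains $0$, and for a hole this follows from maximality. So $b-nu\in M_\sigma$ for $n\gg0$. Also $b-nu\notin h$, as $u\notin\RR\tau$. Thus $h$ is active in degree $nu$ for all large $n$.

We claim that no obstacle $h'$ active in degree $m_n$ has affine span strictly containing that of $h$. Such an $h'$ would be walled, by the choice of $h$. Some wall $\rho$ containing its direction would then satisfy $F_\rho(h)=F_\rho(h')\in B_\rho$. This wall contains $\eta$, contrary to \eqref{eq:avoid}.

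Consequently, for each of the finitely many obstacles active in degree $m_n$, the affine span either equals that of $h$ or does not contain $h$. Choose $s_n\in H_\sigma$ vanishing on those of the second kind, but not identically on $h$. Then $\delta_n=\ell s_nt^{m_n}\in E_\sigma$. Canceling $\ell$ in \eqref{eq:relation} gives
\[
s_n=\sum_{i=n_0}^{n_1}z_{i,n}\,s_i(\theta-(n-i)u).
\]
For $n\gg0$, every $z_{i,n}$ vanishes on $h$, because $h$ is active in degree $(n-i)u$. This contradicts the choice of $s_n$.

\emph{Left Noetherian implies {\rm(B)}.} Let $\eta=\tau=\sigma\cap\sigma'\ne\{0\}$. As (C) is now known, Lemmas~\ref{lem:p} and~\ref{lem:g}(3) show that $\delta_n=p^*_{\sigma,m_n}t^{m_n}\in E_\sigma$. By \eqref{eq:relation}, $p^*_{\sigma,m_n}$ lies in the ideal generated by the $z_{i,n}$. By Lemma~\ref{lem:g}(2) and \eqref{eq:AB}, $z_{i,n}|_\tau$ is divisible by
\[
\prod_{\rho'\not\supseteq\tau}\ \prod_{\substack{j\in B_{\rho'}\\ j\ge c+(n-i)F_{\rho'}(u)}}(F_{\rho'}-j)|_\tau .
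\]
Fix $Y$ and let $n\gg0$. The order of $p^*_{\sigma,m_n}|_\tau$ along $Y$ is at least the multiplicity of $Y$ in $\cB(\sigma',\tau)$, and at most its multiplicity in $\cB(\sigma,\tau)$. Symmetry gives (B).
\end{proof}

\section{Applications}
\label{sec:apps}

We close by working out Theorem~\ref{thm:main} for three families.

\subsection{Differential operators of affine semigroup rings}
Let $M$ be an affine semigroup with pointed cone $\sigma$. The \emph{standard expression} of \cite{STa} is the irredundant expression
\[
M=\widetilde M\setminus\bigcup_{i=1}^s(b_i+L_{\tau_i}),\qquad b_i\in\widetilde M.
\]
The next statement is the conjecture formulated in the introduction of \cite{STa}, where the ``only if'' direction is proved.

\begin{cor}\label{cor:ST}
The ring $D(\kk[M])$ is left Noetherian if and only if each $\tau_i$ of codimension greater than one is the intersection of the faces $\tau_j\supseteq\tau_i$ of codimension one for which $b_i-b_j$ lies in the linear span of $\tau_j$.
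\end{cor}

\begin{proof}
With one maximal cone, (B) is trivial and there are no seams. By Lemma~\ref{lem:holes} and irredundancy, the cosets $h_i=b_i+L_{\tau_i}$ are exactly the inner holes. So (C) says that $h_i$ is walled whenever $\tau_i$ has codimension greater than one.

For a wall $\rho\supseteq\tau_i$ we have $F_\rho(b_i)\in A_\rho$, so any hole with direction $\rho$ at that level is inner. Thus $F_\rho(b_i)\in B_\rho$ exactly when $\rho=\tau_j$ and $F_\rho(b_j)=F_\rho(b_i)$ for some $j$. Hence $\eta(h_i)$ is the intersection in the statement.
\end{proof}

\subsection{Differential operators of Stanley--Reisner rings}
Realize $\kk[\Delta]$ using faces of the positive orthant. Every $F_\rho$ is a coordinate and $A_\rho=\NN$, so (A) holds. There are no inner holes, and $0\in B_\rho$ exactly when $\rho$ lies in a second maximal cone.

Thus (C) says the following: if $v$ is a vertex of a facet $G$ and does not belong to all facets, then $G\setminus\{v\}$ lies in a second facet. When this holds, the set $B_\rho$ for the wall $G\setminus\{v\}$ depends only on whether $v$ belongs to all facets, so (B) follows. We recover the right Noetherian property and a form of the left Noetherian criterion, both due to Tripp \cite{Tri}.

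\subsection{Complexes of normal monoids}
For normal monoids, the right Noetherian property depends only on the support functions, and the behavior of Example~\ref{ex:leftonly} cannot occur.

\begin{cor}
Suppose that $M_\sigma=\sigma\cap L_\sigma$ for all $\sigma$. Then $D(R)$ is right Noetherian if and only if, for all $\sigma$ and $\sigma'$, the nonzero restrictions to $\sigma\cap\sigma'$ of the support functions of $\sigma$ and of $\sigma'$ form the same multiset. If $D(R)$ is left Noetherian, then it is right Noetherian.
\end{cor}

\begin{proof}
Here $A_\rho=\NN$, so equality of the multisets implies (A). Let $\tau=\sigma\cap\sigma'$, and let $\lambda$ be a primitive form on $L_\tau$ that is nonnegative on $\tau$. For $e\ge1$, let $n_e$ be the number of walls of $\sigma$ with $F_\rho|_\tau=e\lambda$. The multiplicity of $\{\lambda=1/e\}$ in $\cA(\sigma,\tau)$ and that of $\{\lambda=-1/e\}$ in $\cB(\sigma,\tau)$ both equal $n_e+n_{2e}+n_{3e}+\cdots$. These sums determine the $n_e$ by descending induction. So each of (A) and (B) forces equality of the multisets, and Theorem~\ref{thm:main} gives both assertions.
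\end{proof}

\end{document}
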